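\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{url}
\title{Perfect Delaunay polytopes and extreme lattices without bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\gen}{gen}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
An $n$-dimensional lattice Delaunay polytope is {\em perfect} if its empty sphere is the only quadric through its vertices. It is {\em basic} if all its vertices are integral affine combinations of $n+1$ of them.

Dutour Sikiri\'c and Rybnikov left open whether every perfect Delaunay polytope is basic, and whether every perfect lattice generated by its minimal vectors has a basis of minimal vectors. We answer both questions negatively in all large dimensions and find how badly the two statements fail:
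\begin{enumerate}
\item The number of vertices needed to generate a perfect Delaunay $n$-polytope is $(\frac12+o(1))\,n\log n/\log\log n$ in the worst case.
\item The same holds for the number of minimal vectors needed to generate a perfect, or even an extreme, $n$-lattice.
\item The largest index of the sublattice generated by a perfect Delaunay $n$-polytope is $n^{(1/2+o(1))n}$.
\end{enumerate}
The upper bounds hold without any perfection hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset\RR^n$ be a lattice. A sphere is {\em empty} if no point of $L$ lies inside it, and the convex hull of the lattice points on an empty sphere is a {\em Delaunay polytope}. We consider only those of dimension $n$. Such a polytope is {\em perfect} if the polynomials of degree at most $2$ vanishing on its vertices are the multiples of the equation of its sphere \cite{E92,DL}. In the same way, $L$ is {\em perfect} if no non-zero quadratic form vanishes on the set $\Min L$ of its minimal vectors.

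A generating set of a lattice need not contain a basis, even if it consists of minimal vectors. Conway and Sloane \cite{CS95} gave an example in dimension $11$, and Martinet and Schürmann \cite{MS} showed that the first examples occur in dimension $10$. Dutour Sikiri\'c and Grishukhin \cite{DG} found a Delaunay polytope that is not basic. These examples are not perfect.

In their study of sections of the Leech lattice, Dutour Sikiri\'c and Rybnikov \cite{DR} refuted six regularity properties that had been observed for perfect Delaunay polytopes. Two questions remained open \cite[Section 3]{DR}:
\begin{enumerate}
\item Is every perfect Delaunay polytope basic?
\item If a perfect lattice is generated by its minimal vectors, does it have a basis of minimal vectors?
\end{enumerate}
They expected a counterexample to (1) to be very hard to find. The question matters for classification. The correspondence with hypermetrics \cite{DL} recovers a polytope from the distances within a generating set of vertices, and an early enumeration method relied on a positive answer (see \cite{DRalg}).

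We show that both answers are negative in every sufficiently large dimension. In fact, perfection gives no asymptotic saving in the size of generating sets. Put
\[
\varphi(n)=\frac{n\log n}{2\log\log n},
\]
with natural logarithms. Every Delaunay $n$-polytope is generated by $(1+o(1))\varphi(n)$ of its vertices, and some perfect ones need that many. The same is true for lattices generated by their minimal vectors, and the worst case is attained asymptotically by local maxima of the packing density (Theorem \ref{Main}).

The obstruction comes from the observation in \cite{CS95} that classes of coprime orders may have to be generated separately. We impose it for about $n$ classes of each odd prime order up to about $\frac12\log n$. Perfection is inherited from a fixed sublattice, as in \cite{C,DRng}. The added vectors are sparse and random, and we control their short combinations by the unique neighbor argument used for expander codes \cite{SS}. The upper bound uses the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD}.

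Sections 1.1 and 1.2 fix the notation and state the results that we quote. Section 2 constructs a perfect Delaunay polytope of radius $2$ in a sublattice of $\ZZ^n$. Section 3 constructs superlattices and determines their minimal vectors. Section 4 proves the upper bounds and the main theorem.

\subsection{Lattices}

The {\em norm} of a vector is its squared length. We write $\det L$ for the covolume of $L$, $\cov L$ for its covering radius and $\Vor L$ for its Voronoi cell at the origin. If $\Min L$ generates $L$, then $\gen L$ denotes the least size of a generating subset of $\Min L$. Thus $L$ has a basis of minimal vectors exactly when $\gen L=n$.

A lattice is {\em eutactic} if the identity matrix is a combination of all the matrices $xx^T$, $x\in\Min L$, with positive coefficients. It is {\em extreme} if it is a local maximum of the packing density. By Voronoi's theorem, a lattice is extreme if and only if it is perfect and eutactic \cite{Mar}.

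A lattice is {\em stable} if it has determinant $1$ and all its non-zero sublattices have determinant at least $1$. We use two facts.
\begin{itemize}
\item[(F1)] Every lattice has a chain of primitive sublattices $0=L_0\subset\dots\subset L_h=L$ and numbers $0<r_1<\dots<r_h$ such that the projection of $L_i$ orthogonally to $L_{i-1}$ is $r_i$ times a stable lattice. This is the canonical filtration \cite{Gra,RSD}.
\item[(F2)] There is an absolute constant $C$ such that every stable lattice of rank $d$ has covering radius at most $C\sqrt d\,\log(2d)$ \cite{RSD}.
\end{itemize}

\subsection{Delaunay polytopes}

For a Delaunay polytope $D$ in $L$, let $L(D)$ be the lattice generated by the differences of its vertices. We call $D$ {\em generating} if $L(D)=L$. Let $\gen D$ be the least size of a set of vertices of which every vertex is an integral affine combination. Thus $D$ is basic exactly when $\gen D=n+1$.

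Given a non-zero homomorphism $\varepsilon:L\to\FF_2$, we call $x$ {\em odd} if $\varepsilon(x)=1$, and we put $L^+=\ker\varepsilon$. The next lemma is a form of the usual description of centrally symmetric Delaunay polytopes by the shortest vectors of a parity class (compare \cite{DL}). It lets us treat both questions at once.

\begin{lemma}\label{Odd}
Let $V$ be the set of odd minimal vectors of $L$. Suppose that no non-zero quadratic form vanishes on $V$, and let $w\in V$.

(i) The polytope $D=\conv(V-w)$ is a centrally symmetric perfect Delaunay polytope in $L^+$.

(ii) If $V$ generates $L$, then $D$ is generating and $\gen D\geq\gen L$.
\end{lemma}
\begin{proof}
Let $\mu$ be the minimal norm of $L$. The sphere $\|x\|^2=\mu$ is empty for the coset $w+L^+$ and meets it in $V$. Since $V=-V$ spans $\RR^n$, the polytope $D$ is a centrally symmetric Delaunay $n$-polytope.

Suppose that $Q+\ell+c$ vanishes on $V$, where $Q$ is a quadratic form, $\ell$ is linear and $c$ is constant. Comparing $x$ with $-x$ gives $\ell=0$. The form $Q(x)+c\|x\|^2/\mu$ then vanishes on $V$, so it is zero. This proves (i).

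If $V$ generates $L$, then each element of $L^+$ is a sum of an even number of elements of $V=-V$, hence a sum of differences of vertices. A subset of $V$ that generates $V$ affinely also generates the group $L$. This proves (ii).
\end{proof}

\section{The lattices $B_n$}

From now on $n$ is sufficiently large, and $m$ is defined by $2^{m-1}<n\leq 2^m$. Given a function $q:\FF_2^m\to\FF_2$, the {\em type} of a subset $T\subset\FF_2^m$ is
\[
\Big(\sum_{a\in T}a,\ \sum_{a\in T}q(a)\Big)\in\FF_2^m\times\FF_2.
\]
A {\em pair} is a subset of size $2$. Distinct pairs with the same sum are disjoint.

\begin{lemma}\label{Labels}
There are a function $q$ and a set $Z\subset\FF_2^m$ with $|Z|\leq4n^{3/4}$ such that:

(i) $Z$ contains at least three pairs of each type $(d,s)$ with $d\neq0$;

(ii) $Z$ contains a $4$-element subset of every type.
\end{lemma}
\begin{proof}
Choose $q$ uniformly at random, and put each point in $Z$ independently with probability $n^{-1/4}$. For $d\neq0$, the number of pairs of type $(d,s)$ in $Z$ is binomial with mean $2^{m-2}n^{-1/2}\geq\sqrt n/4$. There are fewer than $4n$ types, so by Chernoff's bound (i) holds with probability $1-o(1)$. By Markov's inequality, $|Z|\leq 4n^{3/4}$ with probability at least $1/2$.

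To deduce (ii) for a type $(d,s)$, choose $d'\notin\{0,d\}$ and a pair of type $(d',0)$ in $Z$. It meets at most two pairs of type $(d+d',s)$. Take its union with one in $Z$ that it does not meet.
\end{proof}

Fix such $q$ and $Z$, and a set $A$ with $Z\subset A\subset\FF_2^m$ and $|A|=n$. Index the standard basis $e_a$ of $\RR^n$ by $A$, and define
\[
B_n=\Big\{x\in\ZZ^A:\ \sum_a x_a\equiv0 \pmod 2,\quad \sum_a x_a\,a=0\Big\}.
\]
This is Construction A \cite{CS} applied to a shortened extended Hamming code. The parity of $x\in B_n$ is $\varepsilon(x)=\sum_a x_aq(a)$.

A {\em tetrad} is a $4$-element subset of $A$ with sum $0$. It is {\em even} or {\em odd} according as its type is $(0,0)$ or $(0,1)$. The minimal norm of $B_n$ is $4$. Its minimal vectors are the $\pm2e_a$ and the vectors $\sum_{a\in T}\pm e_a$, where $T$ is a tetrad and the signs are arbitrary. Let $V_0$ be the set of odd minimal vectors. These are the ones supported on odd tetrads.

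\begin{theorem}\label{Base}
(i) No non-zero quadratic form vanishes on $V_0$.

(ii) Every lattice in $\RR^n$ that contains $V_0$ and has minimal norm $4$ is extreme.
\end{theorem}
\begin{proof}
By Lemma \ref{Labels}(i), every pair in $A$ lies in an odd tetrad and in an even tetrad.

Suppose that $\sum_a c_ax_a^2+\sum_{\{a,b\}}c_{ab}x_ax_b$ vanishes on $V_0$. Varying the signs on an odd tetrad $T$ gives $c_{ab}=0$ for all pairs in $T$, and $\sum_{a\in T}c_a=0$. Hence all the $c_{ab}$ vanish.

Let $\{a,b,a',b'\}$ be an even tetrad. The pairs $\{a,a'\}$ and $\{b,b'\}$ have the same type $(d,s)$. A pair of type $(d,s+1)$ completes each of them to an odd tetrad, so $c_a+c_{a'}=c_b+c_{b'}$. In the same way $c_a+c_{b'}=c_b+c_{a'}$. Adding these equations gives $c_a=c_b$. So all the $c_a$ are equal, and any odd tetrad shows that they are zero. This proves (i).

A lattice $L$ as in (ii) is perfect by (i). It contains each $\pm2e_a$, since these are differences of elements of $V_0$. The matrix $\sum_{x\in V_0}xx^T$ is diagonal. Adding suitable positive multiples of the $e_ae_a^T$ to a small multiple of it, we obtain
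\[
I=\sum_{x\in W}\lambda_x\,xx^T,\qquad \lambda_x>0,\qquad W=V_0\cup\{\pm2e_a:a\in A\}.
\]
By (i), the matrices $xx^T$ with $x\in W$ span the symmetric matrices. So we may give all the other minimal vectors a small positive coefficient and compensate by a small change in the $\lambda_x$. Thus $L$ is eutactic, hence extreme.
\end{proof}

\section{Superlattices of $B_n$}

Fix $0<\delta<1/4$ and put $y=(\frac12-\delta)\log n$. Let $\mathcal P$ be the set of odd primes $p\leq y$, and let $P$ be their product. The prime number theorem gives
\begin{equation}\label{PNT}
|\mathcal P|=\Big(\frac12-\delta+o(1)\Big)\frac{\log n}{\log\log n},\qquad P=n^{1/2-\delta+o(1)}.
\end{equation}
In this section $n$ is large in terms of $\delta$. Put
\[
F=A\setminus Z,\qquad N=|F|=(1-o(1))n,\qquad s_0=n/y^{11}.
\]
We first choose the parts of the new vectors that lie in $F$.

\begin{lemma}\label{Sparse}
There are disjoint index sets $J_p$, $p\in\mathcal P$, with $|J_p|\geq(1-3\delta)n$, and sets $U_j\subset F$ with $|U_j|=4p^2-4$ for $j\in J_p$, having the following properties.

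(i) If $S\subset J=\bigcup_pJ_p$ and $|S|\leq s_0$, then
\[
\sum_{j\in S}|U_j|-\Big|\bigcup_{j\in S}U_j\Big|\leq2|S|.
\]

(ii) If more than $s_0/y$ of the coefficients $c_j\in\FF_p$, $j\in J_p$, are non-zero, then the vector $\sum_{j\in J_p}c_j\mathbf 1_{U_j}\in\FF_p^F$ has more than $4P^2$ non-zero coordinates.
\end{lemma}
\begin{proof}
For each $p\in\mathcal P$, draw $\lceil yn\rceil$ words of length $4p^2-4$, all letters being independent and uniform in $F$. There are at most $2y^2n$ words in total.

{\em Step 1: expansion.} Any $s$ given words have $\ell\leq4y^2s$ letters in all. Reveal these letters one at a time. Each repeats an earlier one with conditional probability at most $\ell/N$. So the probability of $2s$ or more repetitions is at most
\[
\binom{\ell}{2s}\Big(\frac{\ell}{N}\Big)^{2s}\leq\Big(\frac{8ey^4s}{N}\Big)^{2s}.
\]
There are at most $(2ey^2n/s)^s$ ways to choose the words. Since $N\geq n/2$, the probability that this happens for some set of $s$ words with $1\leq s\leq s_0$ is at most
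\[
\sum_{1\leq s\leq s_0}\Big(\frac{512e^3y^{10}s}{n}\Big)^s\leq\sum_{s\geq1}\Big(\frac{512e^3}{y}\Big)^s=o(1).
\]

{\em Step 2: rank.} Call a word {\em simple} if its letters are distinct. Fix $p$, and associate with each of its words the vector $\sum e_a\in\FF_p^F$, summed over the letters. Reveal the words one at a time, and let $E$ be the span of the simple words seen so far.

Suppose that $\dim E<(1-\delta)N$. A coset of $E$ contains at most $\dim E+1$ of the $e_a$. Conditioning on all letters but the last, we see that the next word lies in $E$ with probability at most $1-\delta+1/N$. It fails to be simple with probability at most $16y^4/N$. So $\dim E$ increases with conditional probability at least $\delta/2$. There are at least $yn$ trials, and $\delta y/2\geq2$. By Chernoff's bound, $\dim E$ reaches $(1-\delta)N$ except with probability at most $e^{-n/4}$.

Fix an outcome for which Step 1 succeeds and Step 2 succeeds for every $p$. For each $p$, choose a family $I_p$ of $\lfloor(1-\delta)N\rfloor$ simple words that are linearly independent over $\FF_p$. Let $U_j$ be the set of letters of the word $j$. Property (i) holds for any subfamilies $J_p\subset I_p$.

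{\em Step 3: deletion.} Obtain $J_p$ from $I_p$ by deleting each member independently with probability $\delta$. With probability $1-o(1)$, we have $|J_p|\geq(1-3\delta)n$ for all $p$.

By \eqref{PNT}, $4P^2\leq n^{1-\delta}$. Hence at most $\exp(O(n^{1-\delta}\log n))$ vectors of $\FF_p^F$ have $4P^2$ or fewer non-zero coordinates. Each of them has at most one expression in terms of $I_p$. If this expression involves more than $s_0/y$ members, then they all survive with probability at most $\exp(-\delta n/y^{12})$. A union bound over these vectors and over $p$ gives (ii) with probability $1-o(1)$.
\end{proof}

Write $p_j=p$ for $j\in J_p$. By Lemma \ref{Labels}(ii), there is a $4$-element set $T_j\subset Z$ such that $U_j\cup T_j$ has type $(0,1)$. This union has $4p_j^2$ elements, so its indicator vector is an odd vector of $B_n$. Define
\[
g_j=\frac1{p_j}\mathbf 1_{U_j\cup T_j},\qquad M=B_n+\sum_{j\in J}\ZZ g_j.
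\]
Each $g_j$ has norm $4$. Since $P$ is odd and $PM\subset B_n$, the formula $x\mapsto\varepsilon(Px)$ extends $\varepsilon$ to $M$. Every $g_j$ is odd.

\begin{theorem}\label{Glue}
The classes of the $g_j$ give an isomorphism
\[
M/B_n\simeq\bigoplus_{j\in J}\ZZ/p_j\ZZ.
\]
The lattice $M$ has minimal norm $4$, and
\[
\Min M=\Min B_n\cup\{\pm g_j:j\in J\}.
\]
\end{theorem}
\begin{proof}
Every $x\in M$ can be written as $b+\sum_jc_jg_j$ with $b\in B_n$ and integers $|c_j|<p_j/2$. Let $S=\{j:c_j\neq0\}$ and $s=|S|$. It suffices to show that if $s\geq1$, then either $\|x\|^2>4$ or $x=\pm g_j$ for some $j$. In particular, no such expression can equal $0$, which gives the isomorphism.

Suppose that $S=\{j\}$. If $|c_j|\geq2$, then $4p_j^2$ coordinates of $x$ are at distance at least $2/p_j$ from $\ZZ$, so $\|x\|^2\geq16$. If $c_j=\pm1$, then $c_jg_j$ is the unique shortest vector of $c_jg_j+\ZZ^A$, because its coordinates have absolute value less than $1/2$. So $x=\pm g_j$ or $\|x\|^2>4$.

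Suppose that $2\leq s\leq s_0$. Consider the incidences $(a,j)$ with $j\in S$ and $a\in U_j$. If $a$ occurs in just one incidence $(a,j)$, then $x_a\in c_j/p_j+\ZZ$, so $x_a^2\geq1/p_j^2$. A point that occurs $r\geq2$ times contributes $r-1\geq r/2$ to the left side of Lemma \ref{Sparse}(i). So at most $4s$ incidences involve such points. Since $p_j\geq3$, we get
\[
\|x\|^2\geq\sum_{j\in S}\frac{4p_j^2-4}{p_j^2}-\frac{4s}{9}\geq\frac{28s}{9}>4.
\]

Suppose finally that $s>s_0$. Then $|S\cap J_p|>s_0/y$ for some $p$. For $a\in F$, the number $Px_a$ is an integer and
\[
Px_a\equiv\frac Pp\sum_{j\in J_p}c_j\mathbf 1_{U_j}(a)\pmod p.
\]
By Lemma \ref{Sparse}(ii), more than $4P^2$ of these integers are non-zero. Hence $\|x\|^2>4$.
\end{proof}

\section{Generating sets of vertices and of minimal vectors}

We begin with a bound on indices. Its proof follows the use of the canonical filtration for covering radii in \cite{RSD}.

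\begin{lemma}\label{Index}
Let $v_1,\dots,v_n\in L\cap2\Vor L$ be linearly independent. They generate a sublattice of index at most $(24Kn)^{n/2}$, where $K=C^2\log^2(2n)$.
\end{lemma}
\begin{proof}
Take the filtration (F1). Let $E_i$ be the orthogonal complement of $L_{i-1}\otimes\RR$ in $L_i\otimes\RR$, and let $d_i=\dim E_i$. Rounding successively in $E_i,\dots,E_1$ and using (F2), we get
\[
(\cov L_i)^2\leq K\sum_{j\leq i}d_jr_j^2.
\]
Let $x\in\Vor L$ have components $x_i\in E_i$. The vector $x_1+\dots+x_i$ lies in $\Vor L_i$, so its norm is at most $(\cov L_i)^2$. For every integer $k$, it follows that
\[
\sum_{i:\,2^k\leq r_i<2^{k+1}}\frac{\|x_i\|^2}{r_i^2}\leq4^{-k}K\sum_{j:\,r_j<2^{k+1}}d_jr_j^2.
\]
For fixed $j$, the sum of $4^{-k}r_j^2$ over all $k$ with $2^{k+1}>r_j$ is less than $16/3$. Summing over $k$ therefore gives $\sum_i\|x_i\|^2/r_i^2\leq6Kn$.

Let $\Phi$ be the linear map that multiplies $E_i$ by $1/r_i$. Then $\Phi L$ has determinant $1$, and each $\Phi v_i$ has norm at most $24Kn$. The claim follows from Hadamard's inequality.
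\end{proof}

Minimal vectors lie in $2\Vor L$. So do the differences of vertices of a Delaunay polytope with center $c$, because $c-v\in\Vor L$ for every vertex $v$.

\begin{theorem}\label{Main}
As $n\to\infty$, each of the following is $(1+o(1))\varphi(n)$:
\begin{itemize}
\item[(i)] the maximum of $\gen D$ over all Delaunay $n$-polytopes;
\item[(ii)] the maximum of $\gen D$ over generating, centrally symmetric, perfect Delaunay $n$-polytopes;
\item[(iii)] the maximum of $\gen L$ over all $n$-lattices generated by their minimal vectors;
\item[(iv)] the maximum of $\gen L$ over extreme $n$-lattices generated by their minimal vectors.
\end{itemize}
\end{theorem}
\begin{proof}
For the upper bounds, let $X\subset L\cap2\Vor L$ generate $L$. Choose $n$ independent vectors of $X$, and let $G$ be the quotient of $L$ by the lattice they generate. For each prime $p$, put $a_p=\dim_{\FF_p}G/pG$ and choose $a_p$ elements of $X$ that span $G/pG$. Together these elements generate $G$, since every proper subgroup lies in a subgroup of prime index. So some $n+\sum_pa_p$ elements of $X$ generate $L$.

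We have $a_p\leq n$, and by Lemma \ref{Index}
\[
\sum_pa_p\log p\leq\log|G|\leq\Big(\frac12+o(1)\Big)n\log n.
\]
Splitting the primes at $z=\log n/(\log\log n)^2$ gives
\[
\sum_pa_p\leq nz+\frac{\log|G|}{\log z}\leq(1+o(1))\varphi(n).
\]
For (iii), apply this with $X=\Min L$. For (i), translate $D$ so that $0$ is a vertex. Then $D$ is a Delaunay polytope in $L(D)$. Apply the bound to this lattice, with $X$ the vertex set, and add $0$ to the resulting generating set.

For the lower bounds, fix $\delta$ and take the lattice $M$ of Theorem \ref{Glue}. Let $L\subset M$ be generated by
\[
V=V_0\cup\{\pm g_j:j\in J\}.
\]
Then $L$ has minimal norm $4$, and $V$ is its set of odd minimal vectors. By Theorem \ref{Base}, $L$ is extreme. By Lemma \ref{Odd}, a translate $D$ of $\conv V$ is a generating, centrally symmetric, perfect Delaunay polytope in $L^+$.

The map $L\to M/B_n$ is onto. It sends every minimal vector other than the $\pm g_j$ to zero. Since $M/B_n$ is the direct sum of the cyclic groups generated by the $g_j$, a generating subset of $\Min L$ must contain $g_j$ or $-g_j$ for every $j$. By \eqref{PNT},
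\[
\gen D\geq\gen L\geq|J|\geq(1-3\delta)(1-2\delta-o(1))\,\varphi(n).
\]
As $\delta$ is arbitrary, this proves the lower bounds in (ii) and (iv), and with them the theorem.
\end{proof}

Since $\varphi(n)/n\to\infty$, the two questions of the introduction are answered.

\begin{corollary}
In every sufficiently large dimension there exist:

(i) a generating perfect Delaunay polytope that is not basic;

(ii) an extreme lattice that is generated by its minimal vectors and has no basis of minimal vectors.
\end{corollary}

The same lattices amplify two phenomena found in \cite{DRng,DR}. A polytope can remain perfect Delaunay in a superlattice, and its vertex set can be properly contained in that of another perfect Delaunay polytope of the same dimension.

\begin{corollary}
(i) The maximum of $[L:L(D)]$, over perfect Delaunay polytopes $D$ in $n$-lattices $L$, is $n^{(1/2+o(1))n}$.

(ii) There are chains of $(1-o(1))\varphi(n)$ perfect Delaunay $n$-polytopes with a common empty sphere and strictly increasing vertex sets.
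\end{corollary}
\begin{proof}
The upper bound in (i) follows from Lemma \ref{Index}. For the lower bound, let $M'$ consist of the vectors $b+\sum_jc_jg_j$, $b\in B_n$, with $\sum_{j\in J_p}c_j\equiv0\pmod p$ for every $p\in\mathcal P$. By Theorem \ref{Glue}, the set of odd minimal vectors of $M'$ is $V_0$. So a translate $D$ of $\conv V_0$ is a perfect Delaunay polytope in $(M')^+$, and $L(D)\subset B_n^+$. The index is therefore at least
\[
[M':B_n]\geq P^{(1-3\delta)n-1}.
\]
Now use \eqref{PNT} and let $\delta\to0$.

For (ii), adjoin the $g_j$ to $B_n$ one at a time. By Theorem \ref{Glue}, each step adds exactly the odd minimal vectors $\pm g_j$. Apply Lemma \ref{Odd} at each step with a fixed $w\in V_0$, and let $\delta\to0$.
\end{proof}

The construction is probabilistic and gives no example of small dimension. The least dimension of a non-basic perfect Delaunay polytope remains unknown. The same is true for perfect lattices generated by their minimal vectors without a basis of them, for which the least dimension is at least $10$ by \cite{MS}.

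\begin{thebibliography}{99}

\bibitem{CS}
J.H. Conway, N.J.A. Sloane, Sphere Packings, Lattices and Groups (third edition), Springer, 1999.

\bibitem{CS95}
J.H. Conway, N.J.A. Sloane, A lattice without a basis of minimal vectors, Mathematika 42 (1995) 175--177.

\bibitem{C}
H.S.M. Coxeter, Extreme forms, Canadian J. Math. 3 (1951) 391--441.

\bibitem{DL}
M. Deza, M. Laurent, Geometry of Cuts and Metrics, Springer, 1997.

\bibitem{DG}
M. Dutour Sikiri\'c, V. Grishukhin, How to compute the rank of a Delaunay polytope, European J. Combin. 28 (2007) 762--773.

\bibitem{DRalg}
M. Dutour Sikiri\'c, K. Rybnikov, A new algorithm in geometry of numbers, \url{arXiv:0710.4948}.

\bibitem{DRng}
M. Dutour Sikiri\'c, K. Rybnikov, Perfect but not generating Delaunay polytopes, \url{arXiv:0905.4555}.

\bibitem{DR}
M. Dutour Sikiri\'c, K. Rybnikov, Delaunay polytopes derived from the Leech lattice, \url{arXiv:0907.0776}.

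\bibitem{E92}
R. Erdahl, A cone of inhomogeneous second-order polynomials, Discrete Comput. Geom. 8 (1992) 387--416.

\bibitem{Gra}
D.R. Grayson, Reduction theory using semistability, Comment. Math. Helv. 59 (1984) 600--634.

\bibitem{Mar}
J. Martinet, Perfect Lattices in Euclidean Spaces, Springer, 2003.

\bibitem{MS}
J. Martinet, A. Sch\"urmann, Bases of minimal vectors in lattices, III, Int. J. Number Theory 8 (2012) 551--567.

\bibitem{RSD}
O. Regev, N. Stephens-Davidowitz, A reverse Minkowski theorem, Ann. of Math. (2) 199 (2024) 1--49.

\bibitem{SS}
M. Sipser, D.A. Spielman, Expander codes, IEEE Trans. Inform. Theory 42 (1996) 1710--1722.

\end{thebibliography}
\end{document}
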